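\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\cO{\mathcal{O}}\def\cS{\mathcal{S}}\def\cL{\mathcal{L}}\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\V{\mathcal{V}}
\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}
\def\tX{\widetilde{X}}\def\tC{\widetilde{C}}
\def\tcX{\widetilde{\mathcal{X}}}\def\tcY{\widetilde{\mathcal{Y}}}
\def\ZZ{\mathbb{Z}}\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\NN{\mathbb{N}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[Smoothings of curves on rational singularities]
{Smoothability of curve germs on rational surface singularities and representable numerical semigroups}
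\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every curve germ on a rational surface singularity is smoothable. In fact, it can be smoothed together with the ambient surface, over the Artin component. We also determine which homology classes are realized by the resulting Milnor fibres: they are exactly the minimizers of the Riemann--Roch function in one coset of the lattice of the minimal resolution. The main tool is a sharp topological bound for the cohomology of line bundles. Next, we deduce that the monomial curve associated with any branch on a rational singularity is smoothable, and we show that this fails for general representable semigroups. Finally, we prove that all proportionally modular semigroups, and all their truncations, are Weierstrass semigroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
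The delta invariant of a plane curve germ has two classical descriptions. It can be computed from the embedded topological type, and it can be read from the topology of the Milnor fibre.

The first description has been extended to curves on singular surfaces. Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi \cite{CLMN} proved that on a rational singularity the delta invariant is determined by the embedded topology. Baja, L\'aszl\'o and N\'emethi \cite{BLN} treated $\QQ$-Cartier curves on singularities with rational homology sphere link ($\QQ HS^3$). They applied their formula to generic orbits of weighted homogeneous germs, and so computed the genus of the \emph{representable} numerical semigroups of \cite{LN}. The same cycle, $Z_K+l'_C-s_{[Z_K]+h_C}$, governs both this genus and the Frobenius number.

The second description raises a more basic question: does such a curve have a Milnor fibre at all? Not every curve singularity is smoothable, by Mumford \cite{Mu}, Pinkham \cite{Pi74} and Buchweitz \cite{Bu}. The standard positive results concern complete intersections, curves in $\CC^3$, Gorenstein curves in $\CC^4$ and negatively graded monomial curves, see \cite{Gr,St}. A curve on a rational singularity can have any embedding dimension, and usually it is not a Cartier divisor, so it cannot be smoothed by perturbing one equation. For monomial curves the question is tied to Hurwitz's problem of deciding which numerical semigroups are Weierstrass semigroups \cite{Pi74}.

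Here we answer the question for all rational singularities.

\subsection{}
The article has a geometric part and a part on semigroups. The main result of the first one, Theorem \ref{thm:main}, contains the following statement.
\begin{center}
\emph{For every curve $C$ on a rational surface singularity $X$, the pair $C\subset X$\\ has a flat deformation to a smooth curve on a smooth surface.}
\end{center}
The theorem also lists the homology classes of all such Milnor fibres over the Artin component. This gives a geometric meaning to the cycle $Z_K+l'_C-s_{[Z_K]+h_C}$. On the minimal resolution, it is the smallest exceptional cycle which appears in the limit of a family of Milnor fibres.

There are three closely related earlier results. Laufer \cite{La81} smoothed \emph{compact} cycles in deformations of a resolution, assuming that an obstruction group vanishes. Gustavsen and Ile \cite{GI} studied the deformations of a rational singularity together with a reflexive module. Brevik \cite{Br} studied curves on singular cubic surfaces as limits of curves on smooth ones. In our situation the module $\cO_X(-C)$ does extend over the Artin component. The difficulty is to extend its inclusion into $\cO_X$, and the obstruction space for this is in general non-zero.

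We prove that the dimension of this obstruction space is always smaller than the codimension of the equisingular stratum (Proposition \ref{prop:bound}). The proof divides a cycle into three nearly equal parts, which are encoded by Eisenstein integers. A dimension count then produces a smoothing of $X$ adapted to $C$ (Proposition \ref{prop:ext}).

The second part starts in Section \ref{s:sgp}. There we show that the value semigroup of any branch on a rational singularity defines a smoothable monomial curve. We also realize the non-smoothable curve of Buchweitz as a generic orbit. Hence rationality cannot be replaced by the hypotheses of \cite{BLN}.

In Section \ref{s:W} we settle Hurwitz's problem for the semigroups represented by cyclic quotient singularities. By \cite{BLN2}, these are the proportionally modular semigroups.

\section{Preliminaries}

\subsection{The lattice of the minimal resolution}
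Let $(X,o)$ be a complex rational surface singularity which is not smooth. Let $\pi:\tX\to X$ be its \emph{minimal} resolution. The exceptional curve $E=\sum_{v\in\V}E_v$ has normal crossings, its components are smooth and rational, and its dual graph $\Gamma$ is a tree. We write $b_v:=-(E_v,E_v)\geq2$ and
\[
\beta(\Gamma):=\sum_{v\in\V}(b_v-1).
\]

We use the notation of \cite{BLN,Ne}. Thus $L=\oplus_v\ZZ\langle E_v\rangle$, its dual lattice is $L'\subset L\otimes\QQ$, and $L'_h$ is the coset given by $h\in H=L'/L$. Cycles are ordered coefficientwise. The Chern class identifies ${\rm Pic}(\tX)$ with $L'$ \cite{Li}, and $\cO_{\tX}(l')$ is the line bundle with class $l'$. In particular, $\Omega^2_{\tX}=\cO_{\tX}(-Z_K)$, where $(Z_K,E_v)=2-b_v$.

The Riemann--Roch function $\chi(l')=(Z_K-l',l')/2$ satisfies
\[
\chi(l'_1+l'_2)=\chi(l'_1)+\chi(l'_2)-(l'_1,l'_2),\qquad \chi(Z_K-l')=\chi(l').
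\]
For $x\in L_{>0}$ one has $\chi(\cO_x(-l'))=\chi(l'+x)-\chi(l')$. By Artin's criterion \cite{Ar66},
\begin{equation}\label{eq:artin}
\chi(x)\geq1\quad\mbox{for all } x\in L_{>0}.
\end{equation}
Equality holds if $x$ is reduced and connected.

\subsection{Minimal cycles and cohomology}
Let $\cS'=\{l'\in L':(l',E_v)\leq0\mbox{ for all }v\}$ be the Lipman cone. Its elements are effective, and it contains $Z_K$. Let $s(l')$ be the smallest element of $\cS'\cap(l'+L_{\geq0})$, and let $s_h$ be the smallest element of $\cS'\cap L'_h$. If $l'\leq0$, then $s(l')=s_{[l']}$. We have
\begin{equation}\label{eq:h1}
h^1(\cO_{\tX}(-l'))=\chi(l')-\chi(s(l'))=\max_{x\in L_{\geq0}}\big(\chi(l')-\chi(l'+x)\big).
\end{equation}
The first equality combines the generalized Laufer algorithm with Lipman's vanishing theorem, see \cite[\S2]{BLN} and \cite{Li}. The second follows from it, since $h^1(\cO_{\tX}(-l'))\geq h^1(\cO_x(-l'))\geq-\chi(\cO_x(-l'))$.

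The next fact is known, cf.\ \cite{Ne}. We include its short proof.

\begin{lemma}\label{lem:min}
The cycle $s_h$ minimizes $\chi$ on $L'_h$, and every minimizer is $\leq s_h$.
\end{lemma}

\begin{proof}
Given $l'\in L'_h$, choose $l''\in L'_h$ with $l''\leq l'$ and $l''\leq0$. Then \eqref{eq:h1} for $l''$ gives $\chi(s_h)\leq\chi(l')$. Next, write $l'=s_h+x-y$, where $x,y\in L_{\geq0}$ have no common component. Then
\[
\chi(l')=\chi(s_h-y)+\chi(x)-(s_h,x)+(y,x)\geq\chi(s_h)+\chi(x).
\]
If $l'$ is a minimizer, then $x=0$ by \eqref{eq:artin}.
\end{proof}

\subsection{Deformations of the resolution}\label{ss:def}
Let $p:\tcX\to B$ be a deformation of $\tX=\tX_0$ over a ball, with fibres $\tX_z$. We shrink $\tcX$ around $E$, and $B$ around $0$, whenever necessary.

By \cite{Ri}, $p$ factors as $\tcX\stackrel{\Pi}{\to}\cX\to B$. Here $\Pi$ is proper, $\Pi_*\cO_{\tcX}=\cO_{\cX}$, and $\cX\to B$ is a Stein morphism. Moreover, $\Pi$ is an isomorphism over the complement of an analytic set which is finite over $B$. Since $X$ is rational, $\cX\to B$ is a flat deformation of $X$. The deformations obtained in this way fill the \emph{Artin component} \cite{Ar74}. Let $E(z)$ be the union of the compact curves in $\tX_z$. The curves $E(z)$ form an analytic set, proper over $B$.

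The fibres of $\Pi$ have dimension at most one, so $R^ip_*$ vanishes on coherent sheaves for $i\geq2$. Hence, for any vector bundle $\cF$ on $\tcX$,
\begin{equation}\label{eq:bc}
R^1p_*\cF\ \mbox{ is coherent, and its fibre at $z$ is }\ H^1(\tX_z,\cF|_{\tX_z}).
\end{equation}
We write $H^i(\cF):=(R^i\Pi_*\cF)_o$ for the cohomology of the germ along $E$, and $(A,\m)$ for the local ring $\cO_{B,0}$. By Nakayama's lemma, $H^1(\cF)=0$ if and only if $H^1(\cF|_{\tX})=0$. In that case, the Koszul complex of the coordinates of $B$ gives
\begin{equation}\label{eq:bc0}
H^0(\cF)/\m H^0(\cF)=H^0(\cF|_{\tX}).
\end{equation}
This applies to $\cF=\cO_{\tcX}$. By the exponential sequence, every line bundle on $\tX$ extends to $\tcX$.

By \eqref{eq:bc} we have $H^1(\cO_{\tX_z})=0$. The nef bundle $\Omega^2_{\tX}$ is globally generated and has no $H^1$ \cite[Thm.~12.1]{Li}. Its sections extend by \eqref{eq:bc0}, so $\Omega^2_{\tX_z}$ is nef too. Therefore \emph{every connected component of $E(z)$ is the exceptional curve of the minimal resolution of a rational singularity}.

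Finally, by Laufer \cite{La80}, there is a deformation over a ball whose Kodaira--Spencer map $T_0B\to H^1(\Theta_{\tX})$ is bijective. We call it the \emph{versal family}. For this family, $T_zB\to H^1(\Theta_{\tX_z})$ is surjective for all small $z$, by \eqref{eq:bc}.

\section{The smoothings of a curve on a rational singularity}

\subsection{}
Let $(C,o)\subset(X,o)$ be a non-zero effective Weil divisor, not necessarily reduced. Let $\tC$ be its strict transform on $\tX$, which need not be smooth or transversal to $E$. The ideal of $C$ is $I_C=H^0(\cO_{\tX}(-\tC))$. Define $l'_C\in\cS'$ by $\cO_{\tX}(-\tC)=\cO_{\tX}(l'_C)$, and set $h_C:=[l'_C]$.

An \emph{Artin smoothing} of the pair $(X,C)$ consists of the following data.
\begin{itemize}
\item A deformation $t:\tcY\to(\CC,0)$ of $\tX$ whose fibres over $t\neq0$ contain no compact curve. Its blow-down $\Pi:\tcY\to\cY$ contracts only $E$, so $\cY$ is a smoothing of $X$.
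\item A closed subgerm $\cC\subset(\cY,o)$, flat over $(\CC,0)$, whose special fibre is $C$ and whose other fibres $C_t$ are smooth.
\end{itemize}

The germ $\cC$ is Cohen--Macaulay, because $C$ is. Hence it is a Weil divisor of $\cY$. Its strict transform $\cD\subset\tcY$ satisfies $H^0(\cO(-\cD))=I_{\cC}$ and
\[
\cD|_{\tX}=\tC+l\quad\mbox{for some } l\in L_{\geq0}.
\]
We call $l$ the \emph{limit cycle} of the smoothing. The Milnor fibre of $\cY$ is diffeomorphic to $\tX$, and $C_t$ represents the class $l-l'_C\in L'\simeq H_2(\tX,\partial\tX,\ZZ)$.

We will compare the limit cycles with the topologically defined set
\[
\cM_C:=\{l\in L\ :\ \chi(l-l'_C)=\chi(s_{-h_C})\}.
\]

\begin{lemma}\label{lem:M}
(a) The set $\cM_C$ has the largest element $l'_C+s_{-h_C}$ and the smallest element $Z_K+l'_C-s_{[Z_K]+h_C}$. All its elements are effective.

(b) If $l\in\cM_C$, then $H^1(\Omega^2_{\tX}(\tC+l))=0$.

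(c) Let $l\in L_{\geq0}$ and $D=\tC+l$. Then $l\in\cM_C$ if and only if
\[
H^0(\cO_{\tX}(-D))=I_C\quad\mbox{and}\quad H^1(\cO_{\tX}(-D))=0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:min}, $l\in\cM_C$ means that $l-l'_C$ minimizes $\chi$ in its coset. By the symmetry of $\chi$, this holds if and only if $Z_K+l'_C-l$ minimizes $\chi$ in its coset. So Lemma \ref{lem:min} gives the two extremal elements, and \eqref{eq:h1} gives (b). The smallest element is effective because $Z_K+l'_C\in\cS'$.

For (c), use the sequence $0\to\cO_{\tX}(-D)\to\cO_{\tX}(l'_C)\to\cO_l(l'_C)\to0$. Together with \eqref{eq:h1}, it gives
\begin{align*}
\dim I_C/H^0(\cO_{\tX}(-D))+h^1(\cO_{\tX}(-D))&=h^1(\cO_{\tX}(l'_C))+\chi(\cO_l(l'_C))\\
&=\chi(l-l'_C)-\chi(s_{-h_C}).\qedhere
\end{align*}
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $(X,o)$ be a rational surface singularity, and let $C$ be a non-zero effective Weil divisor on it.

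(a) The limit cycle of any Artin smoothing of $(X,C)$ belongs to $\cM_C$.

(b) Every $l\in\cM_C$ is the limit cycle of an Artin smoothing of $(X,C)$.

In particular, the pair $(X,C)$ and the curve singularity $(C,o)$ are smoothable.
\end{thm}

\begin{proof}
Here we prove (a). Part (b) needs Propositions \ref{prop:bound} and \ref{prop:ext}, and it is proved after them.

Put $D=\cD|_{\tX}$. The restriction $I_{\cC}\to I_C$ is surjective, and it factors as
\[
H^0(\cO(-\cD))\to H^0(\cO_{\tX}(-D))\subset I_C.
\]
Hence the inclusion is an equality and the first map is surjective. It follows that multiplication by $t$ is injective on $H^1(\cO(-\cD))$. This module has finite length, because $\Pi$ is an isomorphism away from $o$. So it is zero, and $H^1(\cO_{\tX}(-D))=0$. Now apply Lemma \ref{lem:M}(c).
\end{proof}

\begin{rem}\label{rem:main}
(1) \ Let $C$ be reduced, with $r$ branches, and let $\delta(\tC)$ be the sum of the delta invariants of $\tC$. Since $H^1(\cO_{\tX})=0$, we have $\delta(C)-\delta(\tC)=h^1(\cO_{\tX}(-\tC))$. By \eqref{eq:h1}, for any limit cycle $l$ this reads
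\[
\delta(C)=\delta(\tC)+(\tC,l)-\chi(l).
\]
Thus the formula of \cite{CLMN} is the genus formula for the limit $\tC+l$ of the Milnor fibres. By \cite{BG}, it computes their first Betti number $2\delta(C)-r+1$.

(2) \ To prove (b), we must extend the section of $\cO_{\tX}(\tC+l)$ which defines $\tC+l$. The obstructions lie in $H^1(\cO_{\tX}(\tC+l))$. This space can be non-zero for every $l\in\cM_C$, see \ref{ss:ex}.
\end{rem}

\subsection{A topological bound for the obstruction space}
We write $\|x\|^2:=-(x,x)$, and we extend this to a Hermitian norm on $L\otimes\CC$. Let $\zeta:=e^{2\pi i/3}$. For cycles $x=x_0+x_1+x_2$ we have the identity
\begin{equation}\label{eq:eps}
\frac32\sum_{j=0}^2\|x_j\|^2-\frac12\|x\|^2=\|\epsilon\|^2,\qquad\mbox{where }\ \epsilon:=x_0+\zeta x_1+\zeta^2x_2.
\end{equation}

\begin{lemma}\label{lem:three}
Let $x\in L_{>0}$ have connected support $\Gamma'\subset\Gamma$. Then there is a decomposition $x=x_0+x_1+x_2$, with $x_j\in L_{\geq0}$, such that $\|\epsilon\|^2\leq\beta(\Gamma')+1$.
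\end{lemma}

\begin{proof}
All vertices, edges and valencies $\delta_v$ refer to $\Gamma'$. For a connected subgraph $\Lambda\subset\Gamma'$, let $E_\Lambda$ be its reduced cycle. Applying \eqref{eq:artin} to $E_{\Gamma'}+E_\Lambda$, we get
\begin{equation}\label{eq:val}
\sum_{v\in\Lambda}(\delta_v-b_v)=(E_{\Gamma'},E_\Lambda)\leq1.
\end{equation}

Let $m_v>0$ be the $E_v$-coefficient of $x$. We divide the vertices into three types, and split $m_v$ into three non-negative parts as follows.
\begin{itemize}
\item[(I)] $3\nmid m_v$. For $m_v=3k+1$ take $(k+1,k,k)$, and for $m_v=3k+2$ take $(k,k+1,k+1)$. Then $\epsilon_v=\pm1$.
\item[(II)] $m_v=3k$, $\delta_v=b_v+1$, and all neighbours of $v$ are of type I. Take $(k,k+1,k-1)$. Then $\epsilon_v=i\sqrt3$.
\item[(III)] $m_v=3k$, and $v$ is not of type II. Take $(k,k,k)$. Then $\epsilon_v=0$.
\end{itemize}
By permuting the three parts at $v$ cyclically, we can multiply $\epsilon_v$ by any cube root of unity. Since $\Gamma'$ is a tree, we can make these choices successively, moving away from a fixed vertex, so that
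\[
2\re(\epsilon_u\bar\epsilon_v)\geq1\ \mbox{ on edges of type I--I},\qquad
2\re(\epsilon_u\bar\epsilon_v)=3\ \mbox{ on edges of type I--II}.
\]
Every other edge has an end of type III. A tree has one more vertex than edges, hence
\begin{equation}\label{eq:sum}
\|\epsilon\|^2-\beta(\Gamma')-1=\sum_vb_v(|\epsilon_v|^2-1)+\sum_{\text{edges }uv}\big(1-2\re(\epsilon_u\bar\epsilon_v)\big).
\end{equation}

We group the terms on the right. Vertices of type I contribute $0$, and edges of type I--I contribute at most $0$. A vertex of type II, together with its edges, contributes $2b_v-2\delta_v=-2$.

The remaining terms are grouped by the connected components $\Lambda$ of the subgraph spanned by the vertices of type III. Suppose that $\Lambda$ has $n$ vertices. Then $\sum_{v\in\Lambda}\delta_v-(n-1)$ edges have an end in $\Lambda$. So the contribution of $\Lambda$ and of these edges is
\[
\sum_{v\in\Lambda}(\delta_v-b_v)-(n-1).
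\]
If $n\geq2$, this is at most $0$ by \eqref{eq:val}. If $\Lambda=\{v\}$, then all neighbours of $v$ are of type I. As $v$ is not of type II, \eqref{eq:val} gives $\delta_v\leq b_v$. Thus \eqref{eq:sum} is at most $0$.
\end{proof}

\begin{prop}\label{prop:bound}
Let $\cL$ be a line bundle on the minimal resolution of a rational singularity. If $H^1(\cL\otimes\Omega^2_{\tX})=0$, then
\[
h^1(\tX,\cL)\leq\beta(\Gamma)-1.
\]
\end{prop}

\begin{proof}
Consider the linear forms $\kappa(x):=-(Z_K,x)$ and $\lambda(x):=\frac12\kappa(x)-(c_1\cL,x)$. For $x\in L_{>0}$, Riemann--Roch gives
\[
-\chi(\cL|_x)=\lambda(x)-\tfrac12\|x\|^2.
\]
By assumption, $(\cL\otimes\Omega^2_{\tX})|_x$ has no $H^1$, so its Euler characteristic is non-negative. That is, $\lambda(x)\leq\frac12\|x\|^2+\kappa(x)$. On the other hand, \eqref{eq:artin} says that $\kappa(x)\leq\|x\|^2-2$. Therefore
\begin{equation}\label{eq:lambda}
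\lambda(x)\leq\tfrac32\|x\|^2-2\quad\mbox{for all }x\in L_{>0}.
\end{equation}

Assume that $x$ has connected support $\Gamma'$, and decompose it as in Lemma \ref{lem:three}. We apply \eqref{eq:lambda} to the non-zero parts $x_j$, of which there is at least one. By \eqref{eq:eps},
\[
-\chi(\cL|_x)\leq\tfrac32\textstyle\sum_j\|x_j\|^2-2-\tfrac12\|x\|^2=\|\epsilon\|^2-2\leq\beta(\Gamma')-1.
\]
Summing over the connected components of the support, we get $-\chi(\cL|_x)\leq\beta(\Gamma)-1$ for every $x>0$. Since $\beta(\Gamma)\geq1$, the statement follows from \eqref{eq:h1}.
\end{proof}

\subsection{Extension of sections}
The dimension count in the next proof is of the kind used in the irreducibility criteria for symmetric algebras, cf.\ \cite{SV}.

\begin{prop}\label{prop:ext}
Assume that $H^1(\cL\otimes\Omega^2_{\tX})=0$, and let $s\in H^0(\cL)$. Then $\cL$ and $s$ extend to some deformation $\tcY\to(\CC,0)$ of $\tX$ whose fibres over $t\neq0$ contain no compact curve.
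\end{prop}

\begin{proof}
Let $\tcX\to B$ be the versal family. Extend $\cL$ to a line bundle $\cL_B$ on $\tcX$, with restrictions $\cL_z$. By \ref{ss:def}, the sets
\[
B_k:=\{z\in B\ :\ E(z)\neq\emptyset,\ h^1(\cL_z)\geq k\}\qquad(k\geq0)
\]
are closed and analytic.

\emph{Step 1. The set $B_k$ has codimension at least $k+1$.}
Let $T$ be an irreducible component of $B_k$, and let $z$ be a general point of $T$. Let $\{E'_w\}_w$ be the irreducible components of $E(z)$, with normal bundles $N_w$ of degree $-b'_w$.

We first recall the usual estimate for an equisingular stratum, cf.\ \cite[\S2]{Wa}. Resolve the singularities of $\bigcup_{y\in T}E(y)$ and apply generic smoothness. This shows that each embedding $E'_w\to\tX_z$ deforms over a neighbourhood of $z$ in $T$. Hence $T_zT$ lies in the kernel of the composition
\[
T_zB\longrightarrow H^1(\Theta_{\tX_z})\longrightarrow\textstyle\bigoplus_wH^1(E'_w,N_w).
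\]
The first map is surjective by \ref{ss:def}. The second is surjective because $\Theta_{\tX_z}\to\oplus_wN_w$ is onto and $H^2$ of its kernel vanishes. Thus ${\rm codim}\,T\geq\sum_w(b'_w-1)$.

By \eqref{eq:bc} we have $H^1(\cL_z\otimes\Omega^2_{\tX_z})=0$. So Proposition \ref{prop:bound} applies at each connected component of $E(z)$. Adding the results, we get $k\leq h^1(\cL_z)<\sum_w(b'_w-1)$, which proves the claim.

\emph{Step 2. A finite-dimensional family of sections.}
Put $R:=H^0(\cO_{\tcX})$. Choose $q$ generators of the finite $A$-module $H^1(\cL_B)$. They define an extension of vector bundles near $E$,
\[
0\to\cL_B\to\cF\stackrel{\rho}{\to}\cO_{\tcX}^{\,q}\to0,
\]
with the exact sequence
\[
H^0(\cF)\stackrel{\rho}{\to}R^q\to H^1(\cL_B)\to H^1(\cF)\to0.
\]
By construction, $A^q\subset R^q$ maps onto $H^1(\cL_B)$. Hence $H^1(\cF)=0$ and $R^q=A^q+\im\rho$.

By \eqref{eq:bc0}, $s$ lifts to some $\sigma_1\in H^0(\cF)$. The vector $\rho(\sigma_1)$ vanishes on $\tX$. So, again by \eqref{eq:bc0}, it lies in $\m R^q=\m A^q+\rho(\m H^0(\cF))$. After changing the lift, we may assume that $\rho(\sigma_1)\in\m A^q$.

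Choose $\sigma_2,\dots,\sigma_m\in H^0(\cF)$ so that $\rho(\sigma_1),\dots,\rho(\sigma_m)$ generate the $A$-module $A^q\cap\im\rho$. These vectors are the columns of a holomorphic $q\times m$ matrix $\phi$ on $B$, which is a presentation of $R^1p_*\cL_B$. Set
\[
W:=\{(z,u)\in B\times\CC^m\ :\ \phi(z)u=0\}.
\]
For $(z,u)\in W$, the restriction of $\sum_ju_j\sigma_j$ to $\tX_z$ is a section of $\cL_z$. The point $w_0:=(0,(1,0,\dots,0))$ lies in $W$, and it gives the section $s$.

\emph{Step 3. The dimension count.}
The space $W$ is defined by $q$ equations, so all its local irreducible components have dimension at least $\dim B+m-q$. By \eqref{eq:bc}, its fibres over $B_k\setminus B_{k+1}$ have dimension $m-q+k$. By Step 1, the part $W'$ of $W$ lying over $B_0$ has dimension at most $\dim B+m-q-1$. Hence $W'$ is a nowhere dense analytic subset of $W$.

We can therefore choose a holomorphic arc $t\mapsto(z(t),u(t))$ in $W$ which starts at $w_0$ and avoids $W'$ for $t\neq0$. Let $\tcY$ be the pull-back of $\tcX$ by $z(t)$. Its fibres over $t\neq0$ contain no compact curve, and $\sum_ju_j(t)\sigma_j$ is the required extension of $s$.
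\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part (b)]
Let $l\in\cM_C$ and $D:=\tC+l$. By Lemma \ref{lem:M}, $D$ is effective and $\cL=\cO_{\tX}(D)$ satisfies the assumption of Proposition \ref{prop:ext}. So we obtain $\Pi:\tcY\to\cY$, and a section $\sigma$ of a line bundle $\cL_{\tcY}$ which cuts out $D$ on $\tX$.

Let $\tau_1,\dots,\tau_n$ generate $H^0(\cL_{\tcY})$ over $\cO_{\cY,o}$. They have no common zero outside $E$, since $\Pi$ is an isomorphism there. By Sard's theorem, for almost all $c\in\CC^n$ the divisor
\[
\cD:=\{\sigma+t\textstyle\sum_jc_j\tau_j=0\}
\]
is smooth on $\{t\neq0\}$. Fix such a $c$. We still have $\cD|_{\tX}=D$.

Let $\cC\subset(\cY,o)$ be defined by the ideal $I:=H^0(\cO(-\cD))$. By Lemma \ref{lem:M}(c) and \eqref{eq:bc0},
\[
I/tI=H^0(\cO_{\tX}(-D))=I_C\subset\cO_{X,o}.
\]
Hence $\cC$ is flat over $(\CC,0)$, with special fibre $C$. It coincides with $\cD$ away from $o$.

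It remains to check the other fibres. Suppose that the critical points of $t$ on the smooth surface $\cC\cap\{t\neq0\}$ accumulate at $o$. By the curve selection lemma, there is an arc of such points which ends at $o$. The function $t$ is constant along this arc, hence zero, a contradiction. So the fibres $C_t$, $t\neq0$, are smooth near $o$. We have constructed an Artin smoothing with limit cycle $l$.
\end{proof}

\subsection{Example}\label{ss:ex}
Let $X$ be the cone over the rational normal curve of degree $n\geq3$, and let $C$ be a union of $r$ of its lines. Here $E$ is irreducible, $Z_K=\frac{n-2}nE$, $l'_C=\frac rnE$ and $\beta(\Gamma)=n-1$. One computes
\[
\cM_C=\{kE\ :\ r-1\leq kn\leq r-1+n\}.
\]

If $r=1$, then both $0$ and $E$ are limit cycles. For $l=E$, the bundle $\cO_{\tX}(\tC+l)$ has degree $1-n$ on $E$, and its $h^1$ equals $n-2$. Thus Proposition \ref{prop:bound} is sharp.

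If $r=n+2$, then the only limit cycle is $2E$, and the obstruction space has dimension $n-3$. Remark \ref{rem:main} gives $\delta(C)=n+2$, so the Milnor fibre has genus one. This agrees with the classical smoothing of $C$ by the hyperplane sections of the cone over an elliptic normal curve lying on a scroll.

\section{Value semigroups and generic orbits}\label{s:sgp}

\subsection{Representable semigroups}
Consider a normal weighted homogeneous surface singularity with $\QQ HS^3$ link, star-shaped graph $\Gamma$ and Seifert invariants $(-b_0;(\alpha_i,\omega_i)_{i=1}^d)$. Such a germ exists whenever $e=-b_0+\sum_i\omega_i/\alpha_i<0$. By \cite{Pi77}, the degrees of its non-zero homogeneous functions form the semigroup
\[
\cS_\Gamma=\{\ell\in\NN\ :\ N(\ell)\geq0\},\qquad N(\ell):=b_0\ell-\sum_{i=1}^d\Big\lceil\frac{\ell\omega_i}{\alpha_i}\Big\rceil,
\]
and the germ is rational if and only if $N(\ell)\geq-1$ for all $\ell\geq0$. The semigroups $\cS_\Gamma$ are called representable.

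For a numerical semigroup $\cS$, let $C_{\cS}$ be the germ at the origin of the monomial curve ${\rm Spec}\,\CC[\cS]$. The closure of a generic orbit is a monomial curve, and by \cite[Thm.~4.1]{BLN} it is $C_{\cS_\Gamma}$.

\subsection{Smoothability of the monomial curve}

\begin{cor}\label{cor:mon}
Let $\cS$ be the value semigroup of a branch on a rational surface singularity. Then $C_{\cS}$ is smoothable. In particular, this holds for every semigroup represented by a rational weighted homogeneous singularity.
\end{cor}

\begin{proof}
Let $C$ be the branch. By Teissier \cite{Te}, $C_{\cS}$ has a flat one-parameter deformation whose other fibres contain a singularity isomorphic to $C$. These fibres have no further singular point, by the semicontinuity of $\delta$ and the equality $\delta(C)=\delta(C_{\cS})$. The germ $C$ is smoothable by Theorem \ref{thm:main}. By openness of versality, so is $C_{\cS}$.
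\end{proof}

\begin{exam}\label{ex:B}
Consider the semigroup $\cS=\langle13,14,15,16,17,18,20,22,23\rangle$, whose largest gap is $25$. Buchweitz \cite{Bu} proved that $C_{\cS}$ is not smoothable, see also \cite[\S2]{St}. By Corollary \ref{cor:mon}, no branch with this semigroup lies on a rational singularity.

Nevertheless, $\cS$ is representable. Take $b_0=22$ and $23$ legs of the form $(\alpha_i,\alpha_i-1)$. Among the $\alpha_i$, let $13$ appear thirteen times, $20$ and $22$ twice each, and $14,15,16,17,18,23$ once each. Then
\[
e=1-\sum_i1/\alpha_i<0,\qquad N(\ell)=-\ell+\sum_i\lfloor\ell/\alpha_i\rfloor.
\]
For $\ell\leq25$, the last sum is the largest element of $\cS$ which does not exceed $\ell$. So $\cS_\Gamma$ and $\cS$ agree up to $25$, and therefore they are equal.

Generic orbits are $\QQ$-Cartier \cite[\S4]{BLN}. Thus Theorem \ref{thm:main} does not extend to $\QQ$-Cartier curves on weighted homogeneous singularities with $\QQ HS^3$ link.
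\end{exam}

\section{When is a representable semigroup Weierstrass?}\label{s:W}

\subsection{}
A numerical semigroup is \emph{Weierstrass} if it is the set of pole orders at a point $P$ of a smooth projective curve, taken over the functions which are regular away from $P$. By \cite{Pi74}, this amounts to the existence of a smoothing of $C_{\cS}$ of negative weight. So the semigroup of Example \ref{ex:B} is representable but not Weierstrass.

The proof of Theorem \ref{thm:main} gives no control on the weights, and we do not know whether $\cS_\Gamma$ is Weierstrass for every rational $\Gamma$. We prove it here for cyclic quotient singularities, by a global smoothing of a divisor of the form $\tC+l$.

By \cite[Thm.~4.2.3]{BLN2}, these singularities represent exactly the \emph{proportionally modular} semigroups $\{\ell\in\NN:a\ell\bmod b\leq c\ell\}$, where $0<c<a<b$. With $\theta_1=(a-c)/b$ and $\theta_2=a/b$, such a semigroup is
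\begin{equation}\label{eq:PM}
\cS=\{\ell\in\NN\ :\ [\ell\theta_1,\ell\theta_2]\cap\ZZ\neq\emptyset\}.
\end{equation}
Its \emph{truncations} $\cS\cup(n+\NN)$, $n\geq2$, are also represented by rational singularities. Indeed, adding a leg $(n,n-1)$ and increasing $b_0$ by one adds $\lfloor\ell/n\rfloor$ to the function $N(\ell)\geq-1$.

For semigroups generated by an interval of integers, the Weierstrass property was already known, see \cite{Pf}.

\begin{thm}\label{thm:W}
Every proportionally modular semigroup, and every truncation of one, is a Weierstrass semigroup.
\end{thm}

\begin{proof}
Let $\cS$ be as in \eqref{eq:PM}. Let $G$ be the set of gaps of $\cS\cup(n+\NN)$, and put $g:=|G|$. The case of $\cS$ itself is obtained for $n\gg0$. Note that $1\in G$.

\emph{Step 1. A nodal curve on a toric surface.}
Consider the open triangle
\[
\Delta:=\{(k,\ell)\in\mathbb{R}^2\ :\ \ell>0,\ \ \ell\theta_2<k<\ell\theta_1+1\}.
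\]
It contains exactly one lattice point $u_\ell$ of height $\ell$ if $\ell$ is a gap of $\cS$, and none otherwise. Let $Q$ be the convex hull of $(0,0)$, $(1,0)$ and $\{u_\ell\}_{\ell\in G}$. By the convexity of $\Delta\cap\{\ell<n\}$, the polygon $Q$ contains no other lattice point.

The inner normals of $\Delta$ are $\nu_0=(0,1)$, $\nu_1=(-1,\theta_1)$ and $\nu_2=(1,-\theta_2)$. They define a projective toric surface $Y_0$ of Picard number one. Let $Y\to Y_0$ be a toric resolution whose fan also refines the normal fan of $Q$. Write its toric boundary as
\[
\partial Y=E+F_1+F_2+Z.
\]
Here $E$ is given by the rays in the interior of the cone spanned by $\nu_1$ and $\nu_2$, the curve $F_j$ by $\nu_j$, and $Z$ by the remaining rays. Then $E$ is connected and disjoint from $Z$. Let $Z_0\subset Z$ be the curve given by $\nu_0$.

Let $C$ be a general member of the base point free linear system defined by $Q$. It is smooth and connected, and $C+\partial Y$ has normal crossings. The form $\nu_0$ attains its minimum on $Q$ along the bottom edge, which has lattice length one. Every other ray of $F_1+F_2+Z$ attains its minimum on $Q$ only at an endpoint of that edge. Hence $C$ meets $F_1+F_2+Z$ in a single point $P\in Z_0$. It also meets $E$, since $Q$ has further edges. So $D:=C+E$ is a connected nodal curve.

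The surface $Y$ is rational, so $H^0(\omega_D)=H^0(\cO_Y(K_Y+D))$. Moreover, $K_Y+D\sim C-F_1-F_2-Z$. Thus $H^0(\omega_D)$ has a monomial basis indexed by the lattice points of $Q$ outside the bottom edge. The form given by $u_\ell$ vanishes to order exactly $\ell-1$ at $P$. Therefore
\begin{equation}\label{eq:omega}
p_a(D)=g,\qquad H^0(D,\omega_D(-(n-1)P))=0.
\end{equation}

\emph{Step 2. Smoothing the nodes.}
Consider the exact sequence
\[
0\to\Theta_Y(-\log(\partial Y+C))\to\Theta_Y(-\log\partial Y)\simeq\cO_Y^2\to\cO_C(C)\to0.
\]
Since $(K_Y,C)<0$, we have $H^1(\cO_C(C))=0$. So the first sheaf has no $H^2$. It is a subsheaf of $\mathcal T:=\Theta_Y(-\log(Z+D))$, with quotient supported on curves. Hence $H^2(\mathcal T)=0$.

We now use the standard local-to-global argument. Cover $Y$ by affine open sets so that each node of $D$ lies in only one of them. We may assume that this set is disjoint from $Z$, and that $D$ is given on it by one equation $f=0$. On such a set deform $D$ to $\{f=t\}$, and on the other sets take the trivial deformation of $(Y,Z,D)$. On the overlaps $D$ is smooth and transversal to $Z$, so the gluing isomorphisms lift from each order in $t$ to the next. The obstruction to the cocycle condition lies in $H^2(\mathcal T)=0$. This gives a formal deformation, which is algebraizable because $H^2(\cO_Y)=0$.

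We obtain a smooth projective family $\cY$ over $\CC[[t]]$, in which $D$ and all components of $Z$ lift. The geometric generic fibre $D_\eta$ of the lift of $D$ is a smooth connected curve of genus $g$. It meets the lift of $Z$ in a single point $P_\eta$, where it is transversal to the lift of $Z_0$.

\emph{Step 3. The Weierstrass semigroup at $P_\eta$.}
Let $M$ be the pull-back to $Y$ of the ample toric prime divisor of $Y_0$ given by $\nu_0$. It is a nef $\QQ$-divisor supported on $Z$, with coefficient $1$ along $Z_0$. Demazure vanishing for nef toric $\QQ$-divisors \cite[\S9.3]{CLS} gives $H^1(\cO_Y(\lfloor\ell M\rfloor))=0$ for $\ell\geq0$. So every section of $\cO_Y(\lfloor\ell M\rfloor)$ extends to $\cY$.

Let $\ell\in\cS$, and choose $k\in[\ell\theta_1,\ell\theta_2]\cap\ZZ$. The monomial with exponent $(-k,-\ell)$ is a section of $\cO_Y(\lfloor\ell M\rfloor)$ which does not vanish at $P$. Its extension restricts to a function on $D_\eta$ with polar divisor $\ell P_\eta$. Thus every Weierstrass gap at $P_\eta$ is a gap of $\cS$.

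By \eqref{eq:omega} and semicontinuity, no non-zero holomorphic form on $D_\eta$ vanishes to order $n-1$ or more at $P_\eta$. So all the gaps at $P_\eta$ are smaller than $n$, and hence they belong to $G$. There are $g$ of them, so they form exactly the set $G$. Finally, the algebraic closure of $\CC((t))$ is isomorphic to $\CC$ as a field, which gives a complex curve with the same gaps.
\end{proof}

\end{document}
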